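\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\E{{\mathcal E}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Kitai Criterion and a factorization\\ of a backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, elementary proof of Shkarin's theorem that every
separable infinite dimensional Banach space carries an operator
satisfying the Kitai Criterion. The Gram--Schmidt process factors the
backward shift with weights $1/n$ through the given space, and one
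telescoping identity controls both the forward and the backward
orbits. Neither Dvoretzky's theorem nor the asymptotics of Laguerre
polynomials is needed.
\end{abstract}

\section{Introduction}\label{s1}

Throughout, the scalar field $\K$ is $\R$ or $\C$, and the proofs are
the same in both cases. We put $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. Operators are linear and bounded, $L(X)$ is the
algebra of operators on a Banach space $X$, and $X^*$ is the dual of
$X$. The spaces $\ell_p$ and $c_0$ are indexed by $\Z_+$ and have unit
vector basis $\{e_n\}_{n\in\Z_+}$.

\medskip

\noindent{\bf Definition 1.} \ An operator $T\in L(X)$ satisfies the
{\it Kitai Criterion} \cite{kitai} when one can find dense sets
$E,F\subseteq X$ and a map $S:F\to F$ with the following properties:
$T^kx\to0$ for all $x\in E$, while $S^ky\to0$ and $TSy=y$ for all
$y\in F$.

\medskip

\noindent{\bf Definition 2.} \ Given a bounded sequence
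$\{w_n\}_{n\in\N}$ of non-zero scalars, the {\it backward weighted
shift} with weights $w_n$ on $\ell_p$ ($1\leq p<\infty$) or $c_0$ is
the operator sending $e_0$ to $0$ and $e_n$ to $w_ne_{n-1}$ for
$n\in\N$.

\medskip

Ansari \cite{ansa} and Bernal-Gonz\'alez \cite{bernal} constructed
hypercyclic operators on all separable infinite dimensional Banach
spaces, and Grivaux \cite{gri} showed that mixing operators exist on
these spaces too. The Kitai Criterion is strictly stronger than mixing
\cite{gri}. The corresponding existence problem, posed by Petersson,
was solved by Shkarin \cite{shk}.

\begin{theorem}[Shkarin]\label{kitai}
On every separable infinite dimensional Banach space, some bounded
linear operator satisfies the Kitai Criterion.
\end{theorem}

The purpose of this note is to simplify the proof. The argument of
\cite{shk} is the only earlier one that we know; the later papers
\cite{bbmp,li}, for instance, rely on it. It has two parts. In the
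first, a biorthogonal system with almost Euclidean blocks is built by
induction from Dvoretzky's theorem and then rearranged, so that the
shift with weights $1/n$ can be made to act on $X$. In the second, the
orbits of the identity plus this shift are studied by duality with the
Volterra operator on $L_2[0,1]$, using the asymptotics of Laguerre
polynomials and a similarity to a contraction, as in \cite{msz}.

We keep Shkarin's model operator and his plan of transferring orbits by
an intertwining map, and we replace both parts. For the first, we take
{\it any} sequence with dense span and orthonormalize it with respect
to a suitable continuous Hermitian form. Biorthogonality and density
are then automatic, and the one estimate required comes from maximizing
a determinant. For the second, we write down a curve of vectors whose
orbits are square summable, forwards on one half of the curve and
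backwards on the other. The proofs below are complete and use nothing
beyond the Hahn--Banach theorem, linear algebra and calculus.

The other theorem of \cite{shk} also follows in a few lines.

\begin{theorem}[Shkarin]\label{bws}
Suppose that the weights of a backward weighted shift $T$ on $X=c_0$ or
$X=\ell_p$, $1\leq p<\infty$, satisfy
\begin{equation}\label{weights}
\liminf_{n\to\infty}\bigl(n!\,|w_1\cdots w_n|\bigr)^{1/n}>0.
\end{equation}
Then the Kitai Criterion holds for $I+T$.
\end{theorem}

Section~\ref{s2} contains the proofs, and Section~\ref{s3} compares
their by-products with those of \cite{shk}.

\section{Construction of operators satisfying the Kitai Criterion}
\label{s2}

From now on $B$ is the backward shift on $\ell_2$ with weights $1/n$:
$$
Be_0=0,\qquad Be_n=\frac{e_{n-1}}n\quad(n\in\N).
$$
Since $\|B^m\|=1/m!$, the Neumann series shows that $I+cB$ is
invertible for every scalar $c$. For an operator $T$ we write $\E(T)$
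for the linear space of all vectors $x$ with $T^kx\to0$ as
$k\to\infty$.

\subsection{Factoring $B$ through a Banach space}\label{s2-1}

By a {\it form} on $X$ we mean a positive semidefinite Hermitian form
(a symmetric one if $\K=\R$). The first lemma is a classical version of
John's theorem \cite{john}, essentially the estimate of Garling and
Gordon \cite{gg} for the $2$-summing norm of an $n$-dimensional
identity. We include the determinant argument, which goes back to
Kiefer and Wolfowitz \cite{kw}.

\begin{lemma}\label{john}
For every subspace $L$ of dimension $n\in\N$ of a Banach space $X$,
there is a form $[\cdot,\cdot]$ on $X$ such that
$$
[x,x]\leq\|x\|^2\ \ \text{for $x\in X$}\qquad\text{and}\qquad
\|x\|^2\leq n[x,x]\ \ \text{for $x\in L$}.
$$
\end{lemma}

\begin{proof}
Take a basis $v_1,\dots,v_n$ of $L$, and for $f\in X^*$ let $a_f\in\K^n$
be the column with entries $f(v_i)$. By the Hahn--Banach theorem,
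$\{a_f:\|f\|\leq1\}$ is the closed unit ball of $L^*$ written in
coordinates. Hence the convex hull $Q$ of the positive semidefinite
matrices $a_fa_f^*$, $\|f\|\leq1$, is compact and contains an
invertible matrix. Let $M\in Q$ have the largest determinant. A change
of basis replaces $Q$ by $PQP^*$ and multiplies all determinants by
$|\det P|^2$. Taking $P=M^{-1/2}$, we may therefore assume that $M=I$.

Write $I$ as a convex combination $\sum_j\lambda_ja_{f_j}a_{f_j}^*$
with $\|f_j\|\leq1$, and put
$$
[x,y]=\sum_j\lambda_jf_j(x)\overline{f_j(y)}\qquad(x,y\in X).
$$
Then $[x,x]\leq\|x\|^2$, and $v_1,\dots,v_n$ are orthonormal for this
form. If $\|f\|\leq1$ and $0\leq s\leq1$, maximality gives
$$
1\geq\det\bigl(I+s(a_fa_f^*-I)\bigr)=1+s\bigl(\|a_f\|_2^2-n\bigr)+O(s^2).
$$
Letting $s\to0$, we get $\|a_f\|_2^2\leq n$. By the Cauchy--Schwarz
inequality, $|f(x)|^2\leq n[x,x]$ for $x\in L$. Now take the supremum
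over $f$.
\end{proof}

\begin{proposition}\label{factor}
If $X$ is a separable infinite dimensional Banach space, then $B=RA$
for some operators $A:\ell_2\to X$ and $R:X\to\ell_2$, where $A$ has
dense range.
\end{proposition}

\begin{proof}
Let $\{y_n\}_{n\in\Z_+}$ be a linearly independent sequence with dense
span in $X$. For $k\in\N$, let $[\cdot,\cdot]_k$ be the form that
Lemma~\ref{john} provides for $L_k=\spann\{y_n:n<8^k\}$. Put
$$
[x,y]=\sum_{k=1}^\infty2^{-k}[x,y]_k,\qquad q(x)=[x,x]^{1/2}.
$$
Then $q(x)\leq\|x\|$ on $X$. For $x\in L_k$ we have
$\|x\|^2\leq8^k[x,x]_k\leq16^k[x,x]$, that is,
\begin{equation}\label{compare}
\|x\|\leq4^kq(x)\qquad(x\in L_k).
\end{equation}
In particular, $[\cdot,\cdot]$ is an inner product on the span of the
$y_n$. The Gram--Schmidt process turns $\{y_n\}$ into a
$[\cdot,\cdot]$-orthonormal sequence $\{x_n\}_{n\in\Z_+}$ with
$L_k=\spann\{x_n:n<8^k\}$. Define
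$$
Rx=\bigl\{[x,x_n]\bigr\}_{n\in\Z_+}\quad(x\in X),\qquad
A_k\xi=\sum_{8^{k-1}\leq n<8^k}\frac{\xi_n}n\,x_{n-1}\quad(\xi\in\ell_2).
$$
Bessel's inequality gives $\|Rx\|\leq q(x)\leq\|x\|$. Since
$A_k\xi\in L_k$, inequality (\ref{compare}) and orthonormality give
$$
\|A_k\xi\|\leq4^kq(A_k\xi)\leq4^k8^{1-k}\|\xi\|=2^{3-k}\|\xi\|.
$$
So $A=\sum_{k=1}^\infty A_k$ is a bounded operator, with $Ae_0=0$ and
$Ae_n=x_{n-1}/n$ for $n\in\N$. Its range contains every $x_n$ and is
therefore dense. Finally, $Rx_n=e_n$, whence $RA=B$.
\end{proof}

\subsection{Orbits of $I+cB$ and of its inverse}\label{s2-2}

\begin{lemma}\label{orbits}
If $c>0$ and $U=I+cB$, then $\E(U)$ and $\E(U^{-1})$ are dense in
$\ell_2$.
\end{lemma}

\begin{proof}
Consider the smooth curve in $\ell_2$ given by
$$
u(t)=\sum_{n=0}^\infty\frac{t^{n+1}}{n+1}\,e_n\qquad(-1<t<1).
$$
It satisfies $u(0)=0$ and $Bu'=u$. For $k\in\Z$ put $u_k(t)=U^ku(t)$.
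Then $u_k(0)=0$ and $u_{k+1}'=U^k(u'+cBu')=u_k'+cu_k$. Consequently
$$
e^{ct}\bigl(\|u_{k+1}'\|^2-\|u_k'\|^2\bigr)
=ce^{ct}\bigl(2\re\langle u_k',u_k\rangle+c\|u_k\|^2\bigr)
=c\,\frac{d}{dt}\bigl(e^{ct}\|u_k\|^2\bigr).
$$
Fix $a\in(-1,1)$ and integrate from $0$ to $a$. This yields, for all
$k\in\Z$,
\begin{equation}\label{telescope}
h_{k+1}-h_k=ce^{ca}\|U^ku(a)\|^2,\qquad\text{where}\quad
h_k=\int_0^ae^{ct}\|u_k'(t)\|^2\,dt.
\end{equation}
If $a<0$, then every $h_k$ is non-positive, and if $a>0$, then every
$h_k$ is non-negative. Summing (\ref{telescope}) over $k\geq0$ in the
first case and over $k<0$ in the second, we obtain
\begin{equation}\label{squares}
\sum_{k=0}^\infty\|U^ku(a)\|^2<\infty\ \ \text{if $a<0$},\qquad
\sum_{k=1}^\infty\|U^{-k}u(a)\|^2<\infty\ \ \text{if $a>0$}.
\end{equation}
Thus $\E(U)$ contains $u(a)$ for $-1<a<0$, and $\E(U^{-1})$ contains
$u(a)$ for $0<a<1$. If $\xi\in\ell_2$ is orthogonal to either of these
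linear spaces, then the power series
$$
\langle u(a),\xi\rangle=\sum_{n=0}^\infty\frac{\overline{\xi_n}}{n+1}\,a^{n+1}
$$
vanishes on an interval, and so $\xi=0$. Hence both spaces are dense.
\end{proof}

\subsection{Proof of Theorem~\ref{kitai}}\label{s2-3}

Factor $B=RA$ through the given space $X$ as in
Proposition~\ref{factor}, and put
$$
T=I+AR\in L(X),\qquad U=I+B.
$$
Since $(AR)^{m+1}=AB^mR$ has norm at most $\|A\|\|R\|/m!$, the operator
$T$ is invertible. Moreover $TA=A+ARA=AU$, so $T^kA=AU^k$ for all
$k\in\Z$. It follows that
$$
\E(T)\supseteq A\bigl(\E(U)\bigr)\qquad\text{and}\qquad
\E(T^{-1})\supseteq A\bigl(\E(U^{-1})\bigr).
$$
These spaces are dense in $X$, by Lemma~\ref{orbits} and because $A$
has dense range. Definition~1 is satisfied with $E=\E(T)$,
$F=\E(T^{-1})$ and $S=T^{-1}|_F$. \qed

\subsection{Proof of Theorem~\ref{bws}}\label{s2-4}

We use a diagonal intertwining map, as in \cite{shk}. The weights are
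non-zero, so (\ref{weights}) gives $c>0$ with
$n!\,|w_1\cdots w_n|\geq(2c)^n$ for all $n\in\N$. Let $d_0=1$ and
$d_n=c^n/(n!\,w_1\cdots w_n)$ for $n\in\N$. As $0<|d_n|\leq2^{-n}$, the
rule $Je_n=d_ne_n$ defines an injective operator $J:\ell_2\to X$ with
dense range. From $w_nd_n=cd_{n-1}/n$ we get $(I+T)J=JU$, where
$U=I+cB$. By Lemma~\ref{orbits}, the sets $E=J(\E(U))$ and
$F=J(\E(U^{-1}))$ are dense in $X$. Together with the map
$S:J\xi\mapsto JU^{-1}\xi$ on $F$, they satisfy Definition~1 for $I+T$.
\qed

\section{Concluding remarks}\label{s3}

The operator of Subsection~\ref{s2-3} differs from the identity by a
compact quasinilpotent operator, just as the one in \cite{shk} does.
Indeed, $A$ is a norm limit of finite rank operators. By
(\ref{squares}), the sets $E$ and $F$ can even be chosen so that the
orbits in Definition~1 are square summable.

The need for Lemma~\ref{john} is explained by an observation in
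\cite[Section~3]{shk}, based on a theorem of Atzmon: the identity plus
a backward shift with weights $o(1/n)$ fails the Kitai Criterion. One
has to realize non-summable weights such as $1/n$ on $X$, and for these
the triangle inequality in a bounded biorthogonal system is not enough.
Almost Euclidean subspaces, however, are more than the problem asks
for. A loss of $\sqrt n$ on an arbitrary $n$-dimensional subspace is
absorbed by the weight $1/n$, with room to spare.

The ingredients of Section~\ref{s2} have the following precedents.
Summing a series of forms to get a continuous inner product on a Banach
space is a standard device; see Kuelbs \cite{kuelbs}. It is known that
Hilbert--Schmidt operators, such as $B$, factor through every infinite
dimensional Banach space \cite[Chapter~19]{djt}. What matters in
Proposition~\ref{factor} is the dense range and the elementary proof.
The relation $Bu'=u$ expresses the link between $B$ and the Volterra
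operator found in \cite{shk}, and the factor $e^{ct}$ in
(\ref{telescope}) is the counterpart of the exponential similarity in
\cite[Lemma~2.6]{shk}.

Finally, the auxiliary Lemma~2.5 of \cite{shk} realizes on $X$ shifts
with arbitrary weights in $\ell_2$. Theorem~\ref{kitai} does not
require this generality, and we have not reproved it. Nor do we address
the question in \cite{shk} of whether Theorem~\ref{kitai} extends to
Fr\'echet spaces.

\end{document}
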